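\documentclass[12pt]{article}
\usepackage{amsmath}
\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\def \ok{\overline{K}^0}
\def \cP{{\cal P}}
\def \tr{{\rm tr}\,}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thetable}{\Roman{table}}
\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\centerline{\bf CONVENTION-INDEPENDENT DETERMINATION OF $\alpha$}
\centerline{\bf IN $B \to \pi \pi$ BEYOND THE ISOSPIN LIMIT}
\bigskip

\begin{quote}
The asymmetries in $B^0(t)\to\pi^+\pi^-$ give the weak phase $\alpha$ once the
magnitude of the penguin amplitude is known. Taking it from $B^+\to K^0\pi^+$
leaves a theoretical error of about $10^\circ$. Taking it from isospin leaves
about $1^\circ$. We derive a sum rule for the entire effect of $m_d-m_u$ on
this magnitude, including the terms not due to $\pi^0$--$\eta$--$\eta'$ mixing.
It holds through first order in SU(3) breaking and does not use factorization.
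Three measured branching ratios then fix the shift in $\alpha$ obtained from
$B^0(t)\to\pi^+\pi^-,\pi^0\pi^0$ to be $-0.48^\circ\pm0.04^\circ$, with a
truncation error estimated at $0.15^\circ$. A second sum rule gives the
$\Delta I=5/2$ amplitude. A third uses $B^0\to K\pi$ to measure the combined
effect of quark masses, photons and all electroweak penguin operators.
\end{quote}

\leftline{\qquad PACS codes: 11.30.Hv, 12.15.Hh, 13.25.Hw, 14.40.Nd}

\section{Introduction}

The Belle II Collaboration has recently made the first measurement of the
mixing-induced CP asymmetry in $B^0\to\pi^0\pi^0$ \cite{BII}. Time-dependent
data now exist for both neutral $B\to\pi\pi$ modes, and it is natural to ask how
accurately such data can ultimately be converted into the
Cabibbo-Kobayashi-Maskawa (CKM) phase $\alpha=\phi_2$.

Gronau and Rosner \cite{GR02} (see also \cite{JC}) showed that $\alpha$ follows
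from $B^0(t)\to\pi^+\pi^-$ and the magnitude of its penguin amplitude, in any
amplitude convention and with no input on the tree/penguin ratio. They took
this magnitude from $B^+\to K^0\pi^+$, assuming factorization and neglecting
rescattering, and estimated an error of $10^\circ$. A later study with better
data found a systematic error of $^{+10}_{-8}$ degrees \cite{GR07}. Variants
using $B_s\to K^+K^-$ \cite{RF} are also sensitive to SU(3) breaking at first
order.

The smallest theoretical error so far belongs to the isospin method \cite{GL},
in which the dominant electroweak penguin (EWP) operators can be included
without hadronic input \cite{EWP}. It is limited by the remaining isospin
breaking. One part of this, $\pi^0$--$\eta$--$\eta'$ mixing, was studied by
Gardner \cite{SG} and was bounded by Gronau and Zupan \cite{GZ} at $1.4^\circ$.
(Their Eq.~(19) gives about $0.6^\circ$ with present central values
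\cite{PDG}.) The quark mass difference and photons also act inside the penguin
matrix elements. Grossman, Ligeti and Nir \cite{GLN}, studying the CP asymmetry
in $B^+\to\pi^+\pi^0$, recently found this second effect to be as important as
mixing, and estimated it by its order of magnitude. Current analyses allow
$1^\circ$ to $2^\circ$ for isospin breaking as a whole \cite{BII,CKMf}.

Here we show that these corrections can be obtained from data. The differences
$m_d-m_u$ and $m_s-\hat m$, where $\hat m=(m_u+m_d)/2$, are components of one
SU(3) octet. The hadronic matrix element which spoils the isospin relation in
$B\to\pi\pi$ therefore also appears in the difference between $B\to K\eta$ and
$B\to K\pi$. There it is magnified by
\beq
R\equiv\frac{m_s-\hat m}{m_d-m_u}\simeq36~.
\eeq
As in Ref.~\cite{GR02}, penguin-dominated decays supply the hadronic input. They
now calibrate only a 3\% correction to the penguin magnitude, and that
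correction itself includes first-order SU(3) breaking.

Several ingredients are old. Relating isospin breaking to SU(3) breaking goes
back to Coleman and Glashow \cite{CG}. The corrected $\pi^0$--$\eta$ mixing
angle is due to Gasser and Leutwyler \cite{GaL}. First-order SU(3) breaking in
$B$ decays was classified in Ref.~\cite{SU3br}, and the symmetry-limit relations
which we use are found in Ref.~\cite{SU3}. To our knowledge the sum rules
(\ref{SR1}), (\ref{SR2}) and (\ref{SR3}), and their application to $\alpha$,
are new.

Section II reduces the hadronic input for $\alpha$ to one real number and
defines our expansion. The sum rules for $m_d-m_u$ are derived in Section III
and evaluated in Section IV. Section V adds photons and EWP operators, and
Section VI discusses prospects and limitations.

\section{Notations and conventions}

\leftline{\bf A. Penguin magnitudes}
\medskip

With $v_i^q=V^*_{ib}V_{iq}$, the amplitude of a $\bar b\to\bar q$ decay
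($q=d,s$) is
\beq\label{conv}
A_f=v_u^qT_f+v_t^qP_f=v_u^q(T_f-P_f)-v_c^qP_f~.
\eeq
These are the $t$ and $c$ conventions of Ref.~\cite{GR02}, which share the
matrix element $P_f$. For both values of $q$ we define
$\cP_f\equiv|v_t^dP_f|$. Phase space is absorbed in the amplitudes, so the
CP-averaged rate is $\Gamma_f=(|A_f|^2+|\bar A_f|^2)/2$. Subscripts $+-$, $00$
and $+0$ denote the $\pi\pi$ modes. Our signs are such that isospin implies
$A_{+-}-\sqrt2A_{00}=\sqrt2A_{+0}$.

For the two neutral modes let $\lambda_f=e^{-2i\beta}\bar A_f/A_f$ and
\beq
D_f+iS_f=\frac{2\lambda_f}{1+|\lambda_f|^2}~,\qquad
C_f=\frac{1-|\lambda_f|^2}{1+|\lambda_f|^2}~,
\eeq
so that $D_f=\pm(1-S_f^2-C_f^2)^{1/2}$. For a trial angle $x$, define the
measurable function
\beq\label{Fdef}
F_f(x)\equiv\frac12\left|e^{i(x+\beta)}A_f-e^{-i(x+\beta)}\bar A_f\right|
=\sqrt{\frac{\Gamma_f}{2}\,(1-D_f\cos2x-S_f\sin2x)}~.
\eeq
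The phases of $v_u^d$ and $v_t^d$ are $\gamma=\pi-\alpha-\beta$ and $-\beta$.
Equation (\ref{conv}) therefore gives
\beq\label{Fx}
F_f(x)=\Big|\,|v_t^d|P_f\sin x-|v_u^d|T_f\sin(x-\alpha)\Big|~.
\eeq
In particular $F_f(\alpha)=\cP_f\sin\alpha$, a result of Charles \cite{JC}.
\bigskip

\leftline{\bf B. Dependence of $\alpha$ on one hadronic number}
\medskip

It follows that $\alpha$ obeys the exact equation
\beq\label{master}
F_{+-}(\alpha)-\sqrt2F_{00}(\alpha)=w\sin\alpha~,\qquad
w\equiv\cP_{+-}-\sqrt2\,\cP_{00}~.
\eeq
Isospin breaking in the tree amplitudes, including any $\Delta I=5/2$ term,
has dropped out. (The analogous fact for $B\to\rho\pi$ was noted in
\cite{GM}.) The rate $\Gamma_{+0}$ is needed only to select among discrete
solutions and to evaluate small corrections.

In the isospin limit, with EWP operators omitted, $w=0$. Let $\alpha_0$ be the
solution of Eq.~(\ref{master}) obtained by setting $w=0$. Differentiating
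Eq.~(\ref{Fx}) at $x=\alpha$, one finds that in this limit the left side of
(\ref{master}) has slope $-\sqrt{2\Gamma_{+0}}\cos\phi$, where
$\phi=\arg(T_{+0}/P_{+-})$. Thus, to first order in $w$,
\beq\label{shift}
\alpha-\alpha_0=-\frac{w\sin\alpha}{\sqrt{2\Gamma_{+0}}\,\cos\phi}~.
\eeq
Since $\Gamma_fC_f=-2|v_u^dv_t^d|\sin\alpha\,{\rm Im}(T_fP_f^*)$, the strong
phase is measured by
\beq\label{phi}
\sin\phi=\frac{2\Gamma_{00}C_{00}-\Gamma_{+-}C_{+-}}
{2F_{+-}(\alpha)\sqrt{2\Gamma_{+0}}}~.
\eeq

As a check, the operators $Q_{9,10}$ give $P_{+0}=\kappa T_{+0}$, with
$\kappa=-\frac32(c_9+c_{10})/(c_1+c_2)\simeq0.013$ \cite{EWP}. Equation
(\ref{shift}) then reproduces the known shift
\beq\label{ewp}
(\alpha-\alpha_0)_{9,10}=-\kappa\,\frac{\sin\gamma\sin\alpha}{\sin\beta}
\simeq-1.8^\circ~.
\eeq

\leftline{\bf C. Flavor expansion}
\medskip

We make the usual assumption of SU(3) perturbation theory: masses and amplitudes
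can be expanded about the symmetric point having the same average light-quark
mass. Adding a multiple of the unit matrix to the spurion only redefines
lower-order coefficients, so we may take it to be
\beq
m={\rm diag}(-\delta/2,\ \delta/2,\ \Delta)~,\qquad
\delta=m_d-m_u~,\quad\Delta=m_s-\hat m=R\,\delta~.
\eeq
We work to first order in $\delta$, and denote the relative size of an
$O(\Delta)$ correction by $\xi$.

The octet is degenerate at the symmetric point. The expansion therefore applies
to the orthonormal, flavor-labelled combinations of the eight mass eigenstates,
as in any degenerate perturbation theory. We collect these in a traceless matrix
$M_{ij}\sim q_i\bar q_j$, with $M_{ud}=\pi^+$, $M_{us}=K^+$, $M_{ds}=K^0$ and
\beq
M_{uu}=\frac{\pi_3}{\sqrt2}+\frac{\eta_8}{\sqrt6}~,\quad
M_{dd}=-\frac{\pi_3}{\sqrt2}+\frac{\eta_8}{\sqrt6}~,\quad
M_{ss}=-\frac{2\eta_8}{\sqrt6}~.
\eeq
Then $\tr(mM)=-\delta\pi_3/\sqrt2-2\Delta\eta_8/\sqrt6$. The mass eigenstates are
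$\pi^0=\pi_3+\epsilon\eta_8$ and $\eta=\eta_8-\epsilon\pi_3$.

Note that $\eta_8$ here is the {\it physical} $\eta$ of the theory with
$\delta=0$. The $\eta'$ is separated from the octet by a gap even at the
symmetric point. Its mixing with $\eta$ and with $\pi^0$ is thus an ordinary
perturbation, contained in the coefficients below. Neither nonet symmetry nor
an $\eta$--$\eta'$ mixing angle is required.

Amplitudes are generated by invariants which are quadratic in $M$ and linear in
$B=(B^+,B^0,B_s)$. An amplitude is the coefficient of the corresponding
monomial, multiplied by $\sqrt2$ for identical mesons. A unit vector $h$ along
$d$ or $s$ specifies the transition $\bar b\to\bar q$.
\bigskip

\leftline{\bf D. U spin}
\medskip

Every operator in the weak Hamiltonian belongs to a doublet of U spin, which
rotates $d$ into $s$, and the electromagnetic current is a singlet \cite{SU3}.
Let $i,j\in\{d,s\}$, and let $N$ be the traceless part of the block $M_{ij}$.
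The symmetric product of two $N$'s contains no triplet. At $m=0$, with arbitrary
photon exchange, the general form of $T$ or $P$ for neutral $B$ mesons is
therefore
\beq\label{U}
u_1\,B_iM_{iu}M_{uj}h_j+u_2\,M_{uu}\,B_iN_{ij}h_j+(B_ih_i)\,\Sigma(M)~,
\eeq
where $\Sigma$ is a U-spin singlet. One consequence is the known relation
\beq\label{Keta}
\sqrt6A(K^0\eta_8)=\sqrt2A(K^0\pi_3)\qquad(m=0)~.
\eeq

\section{Isospin breaking in terms of SU(3) breaking}

In this section photons and EWP operators are omitted. Their effects add to
those of $\delta$ at first order in isospin breaking.
\bigskip

\leftline{\bf A. Mixing angle}
\medskip

Since $\epsilon$ is of order $\delta/\Delta$, we need the mass matrix to second
order in $m$. Its general charge-conjugation invariant form is
\beq
\mu_0\tr M^2+\mu_1\tr(mM^2)+\mu_2\tr(m^2M^2)+\mu_3\tr(mMmM)+\mu_4[\tr(mM)]^2~,
\eeq
normalized so that the first term gives each meson a squared mass $\mu_0$. One
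reads off
\begin{align}
\Delta_K&\equiv(M^2_{K^0}-M^2_{K^+})_{\rm QCD}=\tfrac12\mu_1\delta
+\mu_3\delta\Delta~,\nonumber\\
G&\equiv4M_K^2-M_\pi^2-3M_\eta^2=-2(\mu_3+\mu_4)\Delta^2~,\\
-\sqrt3M^2_{38}&=\tfrac12\mu_1\delta-\mu_4\delta\Delta=\Delta_K+G/(2R)~.
\nonumber
\end{align}
The angle $\epsilon=-M^2_{38}/(M_\eta^2-M_\pi^2)$ is then
\beq\label{chi}
\epsilon=\frac{\sqrt3}{4R}\,[\chi+O(\xi^2)]~,\qquad
\chi\equiv\frac{4R\Delta_K+2G}{3(M_\eta^2-M_\pi^2)}=1+O(\xi)~,
\eeq
which is the form of the result of Ref.~\cite{GaL} that we need.
\bigskip

\leftline{\bf B. Penguin amplitudes}
\medskip

The operators contributing to $P_f$ are the QCD penguin, chromomagnetic and
$\bar b\to\bar cc\bar q$ operators. All are SU(3) triplets, so long-distance
charm rescattering is included in what follows. Any invariant is a chain of
matrices from $B$ to $h$, multiplied by closed traces. Since $\tr M=0$, the
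complete list through first order in $m$ is
\begin{align}\label{inv}
&p\,BMMh+p_1\,BmMMh+p_2\,BMmMh+p_3\,BMMmh+p_4\,(BMh)\,\tr(mM)\nonumber\\
&\quad+\tfrac12\left[a\,(Bh)\,\tr M^2+a_1(Bmh)\,\tr M^2
+a_2(Bh)\,\tr(mM^2)\right]~.
\end{align}
The coefficients are arbitrary complex numbers, and it is immaterial whether
the invariants are independent. The second line describes penguin annihilation.
Expanding, we obtain
\begin{align}\label{list1}
P(\pi^+\pi^-)&=p+a+(p_1-p_2+p_3+a_1)\,\delta/2~,\nonumber\\
\sqrt2P(\pi_3\pi_3)&=p+a+(p_1+p_2+p_3+a_1+2p_4)\,\delta/2~,\nonumber\\
\sqrt2P(\pi^+\pi_3)&=-(p_2+p_4)\,\delta~,\\
P(K^+\pi^-)&=p+p_3\Delta+(p_1-p_2)\,\delta/2~,\nonumber\\
-\sqrt2P(K^0\pi_3)&=p+p_3\Delta+(p_1+p_2+2p_4)\,\delta/2~.\nonumber
\end{align}
The remaining amplitudes are needed only at $\delta=0$:
\begin{align}\label{list2}
P(K^+\ok)&=p+p_2\Delta~,\nonumber\\
-\sqrt6P(K^0\eta)&=p+p_3\Delta+2(p_2+p_4)\Delta~,\\
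-\sqrt3P(\pi^0\eta)&=\sqrt{3/2}\,P(\pi^+\eta)=p-p_4\Delta~.\nonumber
\end{align}

Passing from $\pi_3$ to $\pi^0$ adds $2\epsilon P(\pi^0\eta)$ to
$\sqrt2P_{00}$ and $\epsilon P(\pi^+\eta)$ to $P_{+0}$. Hence
\beq\label{W}
W\equiv P_{+-}-\sqrt2P_{00}=\sqrt2P_{+0}
=\frac{2\epsilon}{\sqrt3}\,(p-p_4\Delta)-(p_2+p_4)\,\delta~.
\eeq
The last term is not fixed by $\pi^0$--$\eta$ mixing. It involves a single
combination of the six symmetry-breaking coefficients, and the same combination
governs the violation of Eq.~(\ref{Keta}):
\beq\label{Z}
Z\equiv\sqrt6P(K^0\eta)-\sqrt2P(K^0\pi^0)=-2(p_2+p_4)\Delta~.
\eeq
Thus
\beq\label{elim}
-(p_2+p_4)\,\delta=\frac{Z}{2R}~,\qquad p-p_4\Delta=P(K^+\ok)+\frac Z2~.
\eeq
We insert these expressions and Eq.~(\ref{chi}) in Eq.~(\ref{W}). The product
$(\chi-1)Z$ is of second order, and we arrive at the first sum rule,
\beq\label{SR1}
\boxed{\,W=\frac1{2R}\left\{\chi\,P(K^+\ok)
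+\frac32\left[\sqrt6P(K^0\eta)-\sqrt2P(K^0\pi^0)\right]+O(\xi^2p)\right\}}
\eeq
No assumption has been made about factorization, annihilation or strong phases.
\bigskip

\leftline{\bf C. The $\Delta I=5/2$ amplitude}
\medskip

The only other effect of $\delta$ on the isospin analysis is that the amplitude
triangle fails to close \cite{SG,GZ,BLS}, by an amount
\beq
V\equiv A_{+-}-\sqrt2A_{00}-\sqrt2A_{+0}~.
\eeq
This does not enter Eq.~(\ref{master}), but it matters if $\Gamma_{+0}$ is used
at full precision. At first order $V$ arises only from the $\Delta I=3/2$ part
of the Hamiltonian. The same part is isolated at $\delta=0$ by
\begin{align}
E_\pi&=\sqrt2A(B^+\to\pi^+\pi^0)~,\nonumber\\
E_s&=A(B_s\to K^-\pi^+)+\sqrt2A(B_s\to\ok\pi^0)~,\nonumber\\
E_K&=A(B^+\to K^+\ok)-A(B^0\to K^0\ok)+A(B^0\to K^+K^-)~,\\
E_\eta&=\sqrt6\,[A(B^+\to\pi^+\eta)+\sqrt2A(B^0\to\pi^0\eta)]~.\nonumber
\end{align}

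Its flavor tensor is traceless and has three nonstrange indices. Contracted with
a vector $\psi$ and a matrix $X$, it gives
$H(\psi,X)=\psi_uX_{ud}+\psi_d(X_{uu}-X_{dd})$. Terms in which $m$ is contracted
directly with this tensor do not involve $\Delta$ and have $\Delta I\le3/2$.
They contribute neither to the $E$'s nor to $V$. The other invariants are
\beq
H\big(B(t_0+t_1m)M,\,M\big)+H\big(B,\,M(e_0+e_1m)M\big)
+t_2\,H(B,M)\,\tr(mM)~.
\eeq
They give
\begin{gather}
E_\pi=3t_0~,\qquad E_s=3(t_0+t_1\Delta)~,\qquad E_K=3(e_0+e_1\Delta)~,
\nonumber\\
E_\eta=3t_0+6e_0-6t_2\Delta~,\qquad
V=3(t_1+e_1+t_2)\,\delta-\epsilon E_\eta/\sqrt3~,
\end{gather}
where the last term comes from $\pi_3\to\pi^0$. Eliminating the coefficients
yields the second sum rule,
\beq\label{SR2}
V=\frac1R\left[E_s+E_K-\frac12E_\pi-\frac{2+\chi}{4}E_\eta
+O(\xi^2E_\pi)\right]~.
\eeq
Equations (\ref{SR1}) and (\ref{SR2}) together express every $O(m_d-m_u)$
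correction to the isospin analysis in terms of isospin-conserving amplitudes.
The inputs to (\ref{SR2}) have not all been measured, and we do not evaluate it.
\bigskip

\leftline{\bf D. A soluble example}
\medskip

The coefficients in Eq.~(\ref{SR1}), and our treatment of the $\eta'$, can be
tested in a model which is soluble to all orders in $\Delta$. Take a meson nonet
with the single coupling $p\,BMMh$. Measure squared masses from $M_\pi^2$, in
units of $M_K^2-M_\pi^2$. In the basis $\pi_3$,
$n=(u\bar u+d\bar d)/\sqrt2$, $s\bar s$, let the mass matrix be
\beq
\begin{pmatrix}0&-1/R&0\\-1/R&2g&\sqrt2g\\0&\sqrt2g&2+g\end{pmatrix}~,
\eeq
where $g$ represents the anomaly and $1/g$ plays the role of $\xi$. The $n$
component of the $\pi^0$ is $(2+g)/(4gR)$, so that $2RW/p=1+2/g$ for all $g$.

For large $g$ the $\eta$ has eigenvalue $4/3-8/(27g)$, and the ratio of its
$s\bar s$ and $n$ components is $-\sqrt2\,[1-2/(3g)]$. These imply
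$\chi=1+2/(3g)$ and $Z/p=8/(9g)$. The sum rule gives
$\chi+3Z/(2p)=1+2/g$, as it should.

The model also illustrates the truncation error. At $g=2$ one has
$\chi=\sqrt2$ and $Z/p=0.49$, which is more SU(3) breaking than is observed. The
sum rule gives $2.15$, while the exact value is 2. At $g=1$ the breaking is so
large that the amplitude for $B\to K\eta$ vanishes, and the sum rule still gives
$3.5$ against an exact value of 3.

\section{The shift in $\alpha$ in terms of measurables}

\leftline{\bf A. From amplitudes to rates}
\medskip

To evaluate Eq.~(\ref{SR1}) from rates alone, we count three further ratios as
$O(\xi)$:
\begin{itemize}
\item[(i)] Annihilation relative to the penguin amplitude. The rates for
$B_s\to\pi^+\pi^-$ and $B^+\to K^0\pi^+$ \cite{BRV} give $|a/p|\simeq0.19$.
\item[(ii)] The rescattering ratio $r=|v_u^dT/v_t^dP|$ in $B^+\to K^+\ok$.
\item[(iii)] The tree and EWP terms in $B^0\to K^0\pi^0$ relative to its QCD
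penguin amplitude.
\end{itemize}
Effects of the first two kinds were set to zero in Ref.~\cite{GR02}. We now show
that none of the three enters $w$ at first order.

To first order in $\delta$, $w/|v_t^d|$ is the projection of $W$ on the
direction of $P_{+-}$ in the complex plane. By Eqs.~(\ref{list1}) and
(\ref{list2}), the amplitudes $P(K^+\ok)$, $-\sqrt2P(K^0\pi^0)$ and
$-\sqrt6P(K^0\eta)$ each make an angle $O(\xi)$ with $P_{+-}$. Their projections
thus equal their magnitudes up to $O(\xi^2)$.

Next, for some strong phase $\theta$,
\beq
\Gamma(K^+\ok)=\cP^2(K^+\ok)\,(1-2r\cos\theta\cos\alpha+r^2)~.
\eeq
Because $|\cos\alpha|$ is itself smaller than $\xi$, we may replace
$\cP(K^+\ok)$ by the square root of the rate with a second-order error.

Finally, Eq.~(\ref{Keta}) holds for complete amplitudes. We can therefore write
\beq
\sqrt2A(K^0\pi^0)=-v_t^sp\,(1+y+y_\pi)~,\qquad
\sqrt6A(K^0\eta)=-v_t^sp\,(1+y+y_\eta)~.
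\eeq
Here $y$ is the common tree and EWP term, and $y_\pi-y_\eta=Z/p+O(\xi^2)$. The
same holds for the conjugate decays with a different $y$. In the difference of
the square roots of the two CP-averaged rates, $y$ cancels at first order.

The contribution of the quark masses to $w$ is consequently
\beq\label{wm}
\boxed{\,w_m=\frac1{2R}\left\{\chi\sqrt{\Gamma(K^+\ok)}
+\frac32\left|\frac{V_{td}}{V_{ts}}\right|
\left[\sqrt{2\Gamma(K^0\pi^0)}-\sqrt{6\Gamma(K^0\eta)}\right]\right\}}
\eeq
up to terms of order $\xi^2\cP_{+-}/R$. Equations (\ref{master}) and (\ref{wm})
are our main result. The relative error in the penguin magnitude due to quark
masses is $O(\xi)$ in Ref.~\cite{GR02} and $O(1/R)$ in the isospin analysis. It
would be $O(\xi/R)$ if meson mixing alone were corrected for, however
accurately. Here it is $O(\xi^2/R)$.
\bigskip

\leftline{\bf B. Experimental inputs}
\medskip

\begin{table}
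\caption{Inputs, from Ref.~\cite{PDG} and the compilations in
Refs.~\cite{GLN,BRV}. \label{tab:in}}
\begin{center}
\begin{tabular}{l c c c}\hline\hline
Mode & ${\cal B}~(10^{-6})$ & $S_f$ & $C_f$\\ \hline
$B^0\to\pi^+\pi^-$ & $5.37\pm0.20$ & $-0.670\pm0.030$ & $-0.314\pm0.030$\\
$B^0\to\pi^0\pi^0$ & $1.55\pm0.17$ & & $-0.25\pm0.20$\\
$B^+\to\pi^+\pi^0$ & $5.31\pm0.26$ & & \\
$B^+\to K^+\ok$ & $1.32\pm0.17$ & & \\
$B^0\to K^0\pi^0$ & $10.1\pm0.4$ & $0.64\pm0.13$ & $0.00\pm0.08$\\
$B^0\to K^0\eta$ & $1.23^{+0.27}_{-0.24}$ & & \\
$B^0\to K^+\pi^-$ & $20.0\pm0.4$ & & \\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The numbers below follow by substituting the entries of Table \ref{tab:in}; no
fit is involved. Rates are expressed as $B^0$ branching ratios in units of
$10^{-6}$, so the $B^+$ entries are divided by $\tau_+/\tau_0=1.076$. We evaluate
the corrections at $\alpha=92^\circ$, $\beta=22.6^\circ$ and
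$|V_{td}/V_{ts}|=0.21$, close to the results of global CKM fits, and take
$D_{+-}<0$.

We find $F_{+-}(\alpha)=0.87$, $\sqrt{2\Gamma_{+0}}=3.14$ and, from
Eq.~(\ref{phi}), $\sin\phi=0.17\pm0.12$. The sign of $\cos\phi$ is positive,
because the slope of $F_{+-}$ is $-1.9$ while that of $\sqrt2F_{00}$ has
magnitude $1.5$ where the two functions are equal. Equation (\ref{shift})
becomes
\beq\label{lever}
\alpha-\alpha_0=-18.5^\circ\times w~.
\eeq
A 1\% mismatch of the two penguin magnitudes thus moves $\alpha$ by
$0.16^\circ$.

Lattice QCD gives $R=35.9\pm1.7$ and $\Delta_K=6.2\times10^{-3}$ GeV$^2$
\cite{FLAG}. With $G=0.060$ GeV$^2$ and $M_\eta^2-M_\pi^2=0.282$ GeV$^2$, one
has $\chi=1.19$. Then
\beq
w_m=\frac{1.19\,(1.11\pm0.07)+1.5\,(0.37\pm0.06)}{71.8}=0.026\pm0.002~,
\eeq
and
\beq\label{num}
(\alpha-\alpha_0)_m=-0.48^\circ\pm0.04^\circ\,({\rm inputs})
\pm0.15^\circ\,({\rm truncation})~.
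\eeq

The last error is an estimate and not a bound. The leading term ($\chi=1$,
$Z=0$) contributes $-0.28^\circ$ and the first-order terms contribute
$-0.20^\circ$. We have allowed for a second-order term smaller again by the same
factor of $0.7$. This amounts to 30\% of the total, compared with errors of 8\%
and 17\% in the example of Section III D.

\section{Including photons and electroweak penguins}

Equations (\ref{ewp}) and (\ref{num}) leave out photon exchange and the
operators $Q_{7,8}$. The latter contribute about 5\% of (\ref{ewp}), or
$0.1^\circ$, if their matrix elements are comparable to those of $Q_{9,10}$
\cite{GLN}. If photons change the ratio of penguin magnitudes by 1\%, the three
theoretical errors add in quadrature to about $0.25^\circ$. We now show how
these two suppositions can be replaced by a measurement. All rates are
understood to be corrected for point-like soft-photon emission \cite{BI}.

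Let $P_f$ include photons and all EWP operators. Define
\beq
W_K=P(K^+\pi^-)+\sqrt2P(K^0\pi^0)~,
\eeq
and let $W_s$ be the analog of $W$ for $B_s\to\pi\pi$. We first consider these
combinations with $\pi_3$ in place of $\pi^0$, in three limits:
\begin{itemize}
\item[(a)] Without isospin breaking, all three vanish for any $\Delta$.
\item[(b)] At $m=0$, with photons and EWP operators, Eq.~(\ref{U}) applies. The
singlet $\Sigma$ cancels between $B^0$ and $B_s$, leaving $W-W_s=u_1+u_2=W_K$.
\item[(c)] At first order in $\delta$ alone, Eqs.~(\ref{inv}) and (\ref{list1})
give $W_s=0$ and $W=W_K=-(p_2+p_4)\delta$.
\end{itemize}
Let $\xi_I$ denote the relative size of any of these isospin-breaking
perturbations. By (a), every term of $W-W_s-W_K$ contains a factor $\xi_I$. By
(b) and (c), every term linear in $\xi_I$ also contains $\Delta$. Moreover, $W_s$
requires both $\Delta I=2$ and annihilation of the spectator quark, so with the
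counting (i) it too is $O(\xi_I\xi p)$.

Passing to $\pi^0$ adds $-\epsilon\,[2P(\pi^0\eta)+\sqrt2P(K^0\eta)]$ to
$W-W_K$. When this is rewritten with Eqs.~(\ref{list2}), (\ref{Z}) and
(\ref{elim}), $Z$ cancels. Projecting on $P_{+-}$ as before, we obtain the third
sum rule,
\beq\label{SR3}
\boxed{\,w=\cP(K^+\pi^-)-\sqrt2\,\cP(K^0\pi^0)
+\frac{\epsilon}{\sqrt3}\left[2\cP(K^+\ok)+\sqrt2\,\cP(K^0\pi^0)\right]}
\eeq
Relative to $\cP_{+-}$, its corrections are of order $\xi_I\xi$ and $\xi^2/R$.
Every source of isospin breaking in the Standard Model is included.

In Eq.~(\ref{SR3}), $\epsilon$ is the full mixing angle, a property of the light
mesons alone. In the U-spin limit the electromagnetic mass terms obey
$M^2_{K^+}=M^2_{\pi^+}$ and $\sqrt3M^2_{38}=M^2_{\pi^0}-M^2_{K^0}$. They are then
included by replacing $\Delta_K$ in Eq.~(\ref{chi}) with the physical value of
$M^2_{K^0}-M^2_{K^+}+M^2_{\pi^+}-M^2_{\pi^0}$. This changes $\epsilon$ from
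$0.014$ to $0.012$, and $\alpha$ by $0.07^\circ$. We count the whole change as an
error.

It remains to measure the two $K\pi$ penguin magnitudes. Let
$\bar\lambda=|V_{cd}/V_{cs}|=0.231$, and note that
$|v_t^d|\sin\alpha=|v_c^d|\sin\gamma$. Repeating the argument of Section II A in
the $c$ convention for the CP-odd state $K_S\pi^0$ gives
\beq\label{K0}
2\cP^2(K^0\pi^0)\sin^2\alpha=\bar\lambda^2\,\Gamma(K^0\pi^0)
\left(1+D_{K_S\pi^0}\cos2\alpha+S_{K_S\pi^0}\sin2\alpha\right)~,
\eeq
where penguin dominance selects $D_{K_S\pi^0}<0$. For $K^+\pi^-$,
Eq.~(\ref{conv}) gives
\beq\label{K+}
\cP^2(K^+\pi^-)\sin^2\alpha=\frac{\bar\lambda^2\,\Gamma(K^+\pi^-)\sin^2\gamma}
{1-2\bar\lambda^2\cos\gamma\,{\rm Re}\,\zeta+\bar\lambda^4|\zeta|^2}~,\qquad
\zeta\equiv\left|\frac{v_u^d}{v_c^d}\right|\frac{T-P}{P}~.
\eeq
We take $\zeta$ from $B^0(t)\to\pi^+\pi^-$, where $|\zeta|=1.88$ and
${\rm Re}\,\zeta=1.59$. This introduces a relative error of order
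$\bar\lambda^2\xi$.

Equations (\ref{K0}) and (\ref{K+}) give
$\sqrt2\,\cP(K^0\pi^0)=0.96\pm0.04$ and $\cP(K^+\pi^-)=0.97\pm0.01$. The mixing
term in (\ref{SR3}) is $0.022$. Hence $w=0.03\pm0.04$, and
\beq\label{tot}
(\alpha-\alpha_0)_{\rm total}=-0.5^\circ\pm0.7^\circ\,({\rm inputs})
\pm0.5^\circ\,({\rm truncation})~.
\eeq
The second error is again an estimate. It assigns 25\% SU(3) breaking to the
EWP term ($0.45^\circ$) and to the $\zeta$ terms ($0.14^\circ$), and includes the
error in $\epsilon$.

The sum of (\ref{ewp}) and (\ref{num}) is $-2.3^\circ$, about two standard
deviations from (\ref{tot}). The difference reflects the familiar tendency of
$S_{K_S\pi^0}$ to lie below its predicted value \cite{Kpi}. If it persisted with
better data, it would point to an isospin-violating effect missing from
(\ref{ewp}) and (\ref{num}), or to unexpectedly large SU(3) breaking.

\section{Experimental prospects and conclusions}

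When $\alpha$ is determined from $B^0(t)\to\pi^+\pi^-$ and
$B^0(t)\to\pi^0\pi^0$, all hadronic uncertainty resides in one
convention-independent number, the difference $w$ of two penguin magnitudes. We
have expressed the complete contribution of $m_d-m_u$ to $w$ in terms of the
rates for $B^+\to K^+\ok$, $B^0\to K^0\pi^0$ and $B^0\to K^0\eta$. A bound on the
mixing part of this effect is thereby replaced by a correction for all of it,
$-0.48^\circ$, with an estimated error of $0.15^\circ$. Photon exchange has not
been calculated. It is included, with the other sources, in the less precise
measurement based on Eq.~(\ref{SR3}).

The improvement is in the theoretical error, and it does not yet reduce the
total error on $\alpha$. At our reference point, Eq.~(\ref{master}) requires
$S_{00}\simeq0.8$, and an error of $0.1$ in $S_{00}$ corresponds to about
$2^\circ$ in $\alpha$. The present value, from 365 fb$^{-1}$, is
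$S_{00}=0.61^{+0.75}_{-0.79}\pm0.11$ \cite{BII}. Its statistical error would
scale to about $0.07$ with 50 ab$^{-1}$. An analysis which also uses
$\Gamma_{+0}$ at full precision has more statistical power. Its shift is not
given by Eq.~(\ref{num}) and must be computed from the complex sum rules
(\ref{SR1}) and (\ref{SR2}). This calls for studies of $B_s\to\ok\pi^0$ and
$B^0\to\pi^0\eta$.

The three rates in Eq.~(\ref{wm}) are already known well enough. For
Eq.~(\ref{SR3}), errors of $0.03$ in $S_{K_S\pi^0}$ and of 1.5\% in the ratio of
the two $K\pi$ rates would reduce the first error in (\ref{tot}) to about
$0.2^\circ$. The total isospin-breaking correction to $\alpha$ would then be
known from data to about half a degree.

\end{document}
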